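\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{question}[subsection]{Question}

\title{A short proof of the upper bound on the Frank number of
$3$-edge-connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Frank number of a $3$-edge-connected graph is the least number of
orientations needed so that each edge can be removed from one of them, leaving
a strongly connected directed graph. Bar\'at and Bl\'azsik proved that it is at
most $5$, and Goedgebeur, M\'a\v{c}ajov\'a and Renders proved that it is at most
$4$. We obtain the bound $4$, and hence the bound $5$, in a few lines by halving
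a nowhere-zero $6$-flow twice. The same argument gives the conjectured bound $3$
for graphs with a nowhere-zero $5$-flow.
\end{abstract}

\section{Introduction}

All graphs are finite and loopless, and parallel edges are allowed. For
undefined terms, see Bondy and Murty \cite{bm}. A graph $G=(V,E)$ is
{\it $k$-edge-connected} if at least $k$ edges join $X$ to $V\setminus X$ for
every nonempty proper subset $X$ of $V$. An {\it orientation} of $G$ turns each
edge into an arc by giving it a direction. A directed graph is {\it strongly
connected} if each vertex can be reached from every other one along a directed
path. Equivalently, every nonempty proper set of vertices is left by some arc.

Robbins \cite{robbins} showed that the graphs with a strongly connected
orientation are precisely the $2$-edge-connected ones. Call an edge $e$
{\it deletable} in an orientation $O$ if $O-e$ is strongly connected. By the
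orientation theorem of Nash-Williams \cite{nw}, a single orientation can make
all edges deletable precisely when the graph is $4$-edge-connected. To measure
what happens between these two cases, H\"orsch and Szigeti \cite{hs} introduced
the {\it Frank number} $F(G)$ of a $3$-edge-connected graph $G$. It is the
smallest size of a set of strongly connected orientations of $G$ such that each
edge is deletable in some member of the set. They proved $F(G)\le 7$, showed that
the Petersen graph has Frank number $3$, and conjectured that $F(G)\le 3$ always
holds.

Two improvements followed, both based on nowhere-zero flows. Bar\'at and
Bl\'azsik \cite{bb} proved $F(G)\le 5$. They take a nowhere-zero
$\mathbb{Z}_2^3$-flow, given by Jaeger's theorem \cite{jaeger}, sort the edges
into thirteen types, and check these against five weightings of three Eulerian
subgraphs. Independently, Goedgebeur, M\'a\v{c}ajov\'a and Renders \cite{gmr}
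proved $F(G)\le 4$, which is the best bound we know of. They reduce the problem
to cubic graphs, take a nowhere-zero $\mathbb{Z}_2\times\mathbb{Z}_3$-flow, given
by Seymour's theorem \cite{seymour}, and apply K\H{o}nig's edge-colouring theorem
to an auxiliary bipartite graph. This sorts the edges into ten types, which are
checked against four weightings. We give a simpler proof of their bound, and so
of the main theorem of \cite{bb}.

\begin{theorem}\label{t:main}
If $G$ is $3$-edge-connected, then $F(G)\le 4$. In particular, $F(G)\le 5$.
\end{theorem}

From \cite{gmr} we take the idea of looking for edges of flow value $\pm1$, and
the use of Seymour's theorem, which is the only result we quote in the proof.
What is new is the construction of the flows. We write them down directly from an
arbitrary nowhere-zero integer $6$-flow on $G$. No group-valued flows, reduction
to cubic graphs, edge-colourings or tables are needed.

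Section~\ref{s:pre} contains two short lemmas on flows, and
Section~\ref{s:proof} contains the proof of Theorem~\ref{t:main}. At the end we
discuss the conjectured bound $3$.

\section{Preliminaries}\label{s:pre}

Fix a reference orientation of $G$. A {\it flow} is a map $f:E\to\mathbb{Z}$ such
that at each vertex the values on the entering arcs and on the leaving arcs have
equal sums. Any integer-valued linear combination of flows is a flow. A flow $f$
is {\it nowhere-zero} if $f(e)\ne0$ for all $e$, and it is a {\it $k$-flow} if
$|f(e)|<k$ for all $e$. For a nowhere-zero flow $f$, let $O(f)$ be the
orientation obtained by reversing the arcs on which $f$ is negative. Then $|f|$
is a positive flow with respect to $O(f)$.

\begin{theorem}[Seymour \cite{seymour}]\label{t:six}
A graph without bridges admits a nowhere-zero $6$-flow.
\end{theorem}

The first lemma is due to Goedgebeur, M\'a\v{c}ajov\'a and Renders \cite{gmr}. We
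include a proof.

\begin{lemma}\label{l:one}
If $f$ is a nowhere-zero flow on a $3$-edge-connected graph, then $O(f)$ is
strongly connected, and every edge $e$ with $|f(e)|=1$ is deletable in $O(f)$.
\end{lemma}

\begin{proof}
Let $X$ be a nonempty proper subset of $V$. In $O(f)$, the arcs leaving $X$ and
the arcs entering $X$ carry the same total of $|f|$. Together they carry at least
$3$, so the leaving arcs carry more than $1$. Hence some arc leaves $X$, and this
remains true after deleting an arc of value $1$.
\end{proof}

The edges on which a flow $f$ is odd form a subgraph with all degrees even, so
they split into edge-disjoint cycles. Sending one unit around each of these
cycles gives a flow $c$ with
\[
c(e)=\pm1 \ \text{ if $f(e)$ is odd},\qquad c(e)=0 \ \text{ if $f(e)$ is even}.
\]
We call $c$ a {\it parity flow} of $f$. This is a standard device for integer
flows, and adding multiples of such unit flows is also the basic operation in
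\cite{bb,gmr}. We use it to divide by two without creating zeros.

\begin{lemma}\label{l:half}
Let $m$ be odd, let $f$ be a nowhere-zero $m$-flow, and let $c$ be a parity flow
of $f$. Then $(f+mc)/2$ is a nowhere-zero $m$-flow, and it equals $f/2$ wherever
$f$ is even.
\end{lemma}

\begin{proof}
Where $f$ is even, we have $c=0$ and the value is $f/2$. Where $f$ is odd, $f+mc$
is even and $0<m-|f|\le|f+mc|\le m+|f|<2m$.
\end{proof}

\section{Proof of the upper bound}\label{s:proof}

By Lemma~\ref{l:one}, it is enough to find four nowhere-zero flows such that each
edge has value $\pm1$ in at least one of them. Here is the statement again.

\medskip

\noindent{\bf Theorem~\ref{t:main}.}
{\it If $G$ is $3$-edge-connected, then $F(G)\le 4$. In particular,
$F(G)\le 5$.}

\begin{proof}
By Theorem~\ref{t:six}, $G$ has a nowhere-zero $6$-flow $f$. Choose the reference
orientation so that $f$ takes values in $\{1,2,3,4,5\}$, and consider the four
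flows
\[
f,\qquad f-4c,\qquad g=\frac{f+7c}{2},\qquad h=\frac{g+7d}{2},
\]
where $c$ is a parity flow of $f$ and $d$ is a parity flow of $g$. The flow
$f-4c$ is nowhere-zero, since it is odd where $f$ is odd and equals $f$
elsewhere. By Lemma~\ref{l:half} with $m=7$, applied first to $f$ and then to
$g$, both $g$ and $h$ are nowhere-zero flows.

Let $e$ be an edge. If $f(e)=1$, then the first flow has value $1$ on $e$. If
$f(e)\in\{3,5\}$ and $c(e)=1$, then $f-4c$ has value $\pm1$ on $e$. Otherwise,
either $f(e)\in\{2,4\}$ and $c(e)=0$, or $f(e)\in\{3,5\}$ and $c(e)=-1$. Then
$f(e)+7c(e)\in\{\pm2,\pm4\}$, so either $g(e)=\pm1$, or $g(e)=\pm2$ and
$h(e)=\pm1$.

By Lemma~\ref{l:one}, the orientations $O(f)$, $O(f-4c)$, $O(g)$ and $O(h)$ are
strongly connected, and each edge is deletable in one of them.
\end{proof}

\begin{remark}
Arithmetic modulo $7$ explains the construction. We have $f\equiv 2g\equiv 4h$,
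and the nonzero residues are $\pm1,\pm2,\pm4$. Thus each edge has value $\pm1$ or
$\pm6$ in exactly one of $f,g,h$. The value $\pm6$ can occur only if
$f(e)\in\{3,5\}$ and $c(e)=1$, and the flow $f-4c$ takes care of all such edges
at once.
\end{remark}

\section*{Discussion}

If we start from a $5$-flow and halve modulo $5$, then one orientation can be
saved. We have not seen the following statement before. It is sharp, because the
Petersen graph has a nowhere-zero $5$-flow and Frank number $3$.

\begin{proposition}\label{p:five}
If a $3$-edge-connected graph $G$ has a nowhere-zero $5$-flow, then $F(G)\le3$.
\end{proposition}

\begin{proof}
Let $f$ be such a flow, with values in $\{1,2,3,4\}$, and consider
\[
f-2c,\qquad g=\frac{f+5c}{2},\qquad h=\frac{g+5d}{2},
\]
where $c$ and $d$ are parity flows of $f$ and $g$, respectively. These are
nowhere-zero flows, the first by parity and the other two by Lemma~\ref{l:half}
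with $m=5$. If $c(e)=1$, then $f(e)\in\{1,3\}$, and $f-2c$ has value $\pm1$ on
$e$. Otherwise $f(e)+5c(e)\in\{\pm2,\pm4\}$, so $g(e)=\pm1$ or $h(e)=\pm1$. Now
apply Lemma~\ref{l:one}.
\end{proof}

Tutte \cite{tutte} conjectured that every bridgeless graph has a nowhere-zero
$5$-flow. By Proposition~\ref{p:five}, his conjecture implies that of H\"orsch
and Szigeti. The two proofs above suggest a problem that lies between these
conjectures.

\begin{question}
Does every $3$-edge-connected graph have three nowhere-zero integer flows such
that each edge has value $\pm1$ in at least one of them?
\end{question}

\end{document}
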